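\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle_{\G}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\with}[1]{\textbf{with}\ #1\ \textbf{do}\ }
\newcommand{\TREE}{\mathrm{TREE}}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
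\DeclareMathOperator{\lm}{LM}
\DeclareMathOperator{\atoms}{atoms}
\DeclareMathOperator{\tow}{tow}

\title{Equivariant Ideal Membership\\ Is as Hard as Kruskal's Tree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group act on an infinite set of indeterminates. Under effectivity
assumptions, membership in equivariant polynomial ideals is decidable when
monomials are well-quasi-ordered by divisibility up to the group. We determine
the complexity of this problem for ordered tree-like actions: it is complete,
already for binomials, for the class defined by the lengths of bad sequences of
monomials. So, unlike with finitely many indeterminates, no algorithm can beat
the termination argument. When the indeterminates are finitely many copies of
the dense meet-tree, every algorithm needs $\TREE(k)$ space on inputs of size
polynomial in $k$, and none is provably total in $\ATR$. For a family of trees
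with labelled edges, the problem is decidable, but no algorithm is provably
total in $\PCA$. The same holds for reachability in reversible Petri nets with
such data.
\end{abstract}

\section{Introduction}

Given polynomials $p,h_1,\dots,h_s$ over a field $\K$, the \emph{ideal
membership problem} asks whether $p$ lies in the ideal generated by the $h_i$.
Buchberger's algorithm solves it, and terminates because monomials in finitely
many indeterminates are well-quasi-ordered by divisibility. This termination
argument only gives an Ackermannian bound, which is very far from the truth.
Over $\Q$, the problem is complete for exponential space \cite{MM82,May89}.

Systems that manipulate names, timestamps or other data call for an infinite
set $\X$ of indeterminates, on which a group $\G$ of symmetries acts. One then
considers \emph{equivariant} ideals, those that are invariant under $\G$. If
monomials remain well-quasi-ordered under divisibility up to $\G$, much of the
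classical theory survives, and membership is decidable under suitable
effectivity assumptions. Termination now rests on Higman's lemma for ordered
indeterminates, and on Kruskal's theorem for indeterminates that form a tree.
These theorems yield enormous bounds, and the finite case suggests that the
bounds are again a gross overestimate. We prove that for trees they are not.

\subsection{Related Research}

Hilbert's basis theorem up to symmetry goes back to Cohen \cite{Coh67}, and was
developed in \cite{AH07,HS12}. Ghosh and Lasota \cite{GL24} extended it to
general structures of indeterminates. Ghosh and Lopez \cite{GL25} proved that
equivariant Gröbner bases are computable for all effective ordered actions
whose labelled monomials are well-quasi-ordered. Their new example is the dense
meet-tree. They give no complexity bound, and ask for lower bounds in their
conclusion. We know of no published lower bound beyond the one inherited from
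\cite{MM82}.

Bounding an algorithm by the length of controlled bad sequences is a standard
method \cite{FFSS11,Sch16}. Matching lower bounds are known for ordered data
nets \cite{HSS12} and, at the level of the ordinal $\varepsilon_0$, for
priority channel systems \cite{HSS14}. Those proofs rely on irreversibility: a
faulty step loses something that can never be recovered. Polynomial equations
give no such guarantee, since a binomial can be applied in both directions.
This matters, as reachability in Petri nets is Ackermann-hard
\cite{CO21,Ler21}, while for reversible nets it needs only exponential space.

Our construction uses three older ideas. Counters with complements, tested for
zero by a recursive procedure, come from Lipton \cite{Lip76} and from Mayr and
Meyer \cite{MM82}. That deterministic computations may safely be run in both
directions is used by Lewis and Papadimitriou \cite{LP82}. Hierarchies of
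machines, each simulating the next, appear in the work of Gács \cite{Gac86} and
in fixed-point tilings \cite{DRS12}. The new ingredient is a way of keeping
unboundedly many levels apart in a commutative monomial, using a bad sequence
and the meets of a tree.

\subsection{Contributions}

We take as indeterminates finitely many copies, called \emph{sorts}, of a
homogeneous structure $\A$ of \emph{atoms}, together with finitely many
indeterminates fixed by the group. Sorts play the role of the places of a Petri
net. Let $L_\A(k,n)$ be the greatest length of a sequence of monomials with $k$
sorts in which the $i$-th has degree at most $n+i$ and none divides a later one
up to $\G$. The structures that we call \emph{well-behaved}
(Section~\ref{sec:prelim}) are ordered, effective, and have well-quasi-ordered
monomials. For them, the function $L_\A$ bounds the number of atoms needed to
witness membership.

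\begin{theorem}[Upper bound]\label{thm:upper}
There is an elementary function $e$ with the following property. Let $\A$ be
well-behaved and let $(H,p)$ be an instance of size $n$. Then $p$ belongs to the
equivariant ideal $\gen H$ if and only if, for some set $A$ of at most
$L_\A(n+6,e(n))$ atoms that contains the atoms of $p$, it belongs to the ideal
generated by the translates of elements of $H$ whose atoms lie in $A$.
\end{theorem}

Our main result is the converse. It applies to \emph{tree-like} structures
(Definition~\ref{def:treelike}), among them the dense meet-tree, and holds over
every field.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\A$ be tree-like, with well-quasi-ordered monomials. Given a Turing machine
$M$, a word $w$, and integers $k\ge1$, $n\ge0$ in unary, one can compute in
polynomial time a finite set $H$ of binomials and a binomial $p$ such that:
\begin{enumerate}
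\item if $p\in\gen H$, then $M$ accepts $w$;
\item if $M$ accepts $w$ using at most $L_\A(k,n)$ work cells, then $p\in\gen H$.
\end{enumerate}
The set of indeterminates depends only on $\A$ and $k$.
\end{theorem}

Let $\mathbf L(\A)$ be the class of problems decidable in time
$L_\A(e(n),e(n))$ for some elementary $e$. In the next two statements, $\K$ is
$\Q$ or a finite field.

\begin{corollary}\label{cor:complete}
If $\A$ is well-behaved and tree-like, then equivariant ideal membership over
$\A$ is $\mathbf L(\A)$-complete under elementary reductions. So is its
restriction to binomials.
\end{corollary}

Every well-behaved structure embeds in a tree-like one
(Example~\ref{ex:product}). On concrete examples, the lower bound reads as
follows. The structures $\T_m$ are dense trees with $m$ edge labels, and $\TREE$
is Friedman's function; both are recalled in Section~\ref{sec:examples}.

\begin{corollary}\label{cor:concrete}
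The following problems are decidable, and satisfy these lower bounds.
\begin{enumerate}
\item Every algorithm for equivariant ideal membership over the dense meet-tree
uses, for all large $k$, at least $\TREE(k)$ cells on some input of size
polynomial in $k$.
\item For some fixed number of sorts, no algorithm for this problem is provably
total in $\ATR$.
\item No algorithm for equivariant ideal membership over $\T_m$, with $m$ part
of the input, is provably total in $\PCA$.
\end{enumerate}
\end{corollary}

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:examples}
presents the tree-like structures. Theorem~\ref{thm:upper} is proved in
Section~\ref{sec:upper}. The proof of Theorem~\ref{thm:lower} takes three
sections: we introduce reversible programs in Section~\ref{sec:programs}, let
them interpret one another in Section~\ref{sec:interpreter}, and turn them into
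binomials in Section~\ref{sec:lower}. The corollaries are derived in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Atoms and indeterminates.}
Throughout, $\A$ is a countably infinite structure over a finite relational
signature, and is \emph{homogeneous}: isomorphisms between finite substructures
extend to automorphisms. We put $\G=\mathrm{Aut}(\A)$. The orbit of a tuple of
atoms is thus determined by the relations that it satisfies, among which we
count equality. Invariant relations may be added to the signature without
changing $\G$.

The indeterminates are $\X=(\A\times P)\uplus D$, where $P$ is a finite set of
sorts and $D$ is a finite set of \emph{plain} indeterminates, fixed by $\G$. We
write $\gamma(a)$ for $(a,\gamma)$. A monomial is viewed as a multiset of
\emph{tokens}, and $\gamma(a)$ as a token of sort $\gamma$ at the atom $a$. The
set of atoms occurring in a polynomial $f$ is $\atoms(f)$.

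\paragraph{Equivariant ideals and rewriting.}
For a finite set $H\subseteq\K[\X]$, let $\gen H$ be the ideal generated by
$\G\cdot H$. The \emph{equivariant ideal membership problem over $\A$} asks,
given $P$, $D$, $H$ and $p$, whether $p\in\gen H$. The atoms of the input are
described by the relations that they satisfy, and exponents are written in
binary.

A \emph{rule} $m\leftrightarrow m'$ is a pair of monomials. It connects
$u\,(\pi\cdot m)$ with $u\,(\pi\cdot m')$ for every monomial $u$ and every
$\pi\in\G$. If $H$ consists of the binomials $m-m'$ of a set of rules, then
$u-u'\in\gen H$ if and only if $u$ and $u'$ are connected by a sequence of such
steps \cite{MM82,GL24}. Indeed, $\gen H$ is spanned by the differences of
monomials that are one step apart. We often write a rule with a condition on its
atoms. It then stands for the finitely many orbits that satisfy the condition.

\paragraph{Bad sequences.}
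Write $m\sqsubseteq m'$ if $\pi\cdot m$ divides $m'$ for some $\pi\in\G$. A
sequence $m_1,m_2,\dots$ is \emph{bad} if $m_i\not\sqsubseteq m_j$ whenever
$i<j$. We say that $\A$ has \emph{well-quasi-ordered monomials} if there is no
infinite bad sequence, whatever the finite set of sorts. In that case,
$L(k,n)=L_\A(k,n)$ is the greatest length of a bad sequence with $k$ sorts, no
plain indeterminates, and $\deg m_i\le n+i$. It is finite by König's lemma,
monotone in $k$ and $n$, and at least $n$. A bad sequence stays bad if we
replace its plain indeterminates by new sorts, placed at a single atom.

The structure $\A$ is \emph{well-behaved} if it has well-quasi-ordered
monomials, its signature contains a linear order, and one can decide in
elementary time whether a finite structure embeds in it.

The choice of the bound $n+i$ is unimportant, by the following version of
Friedman's slowing-down argument \cite{Sim85}.

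\begin{lemma}\label{lem:slow}
Let $g$ be a monotone elementary function with $g(t)\ge2t$, and let $n$ be large
enough in terms of $g$. If $m_1,\dots,m_T$ is a bad sequence with $k$ sorts and
$\deg m_i\le g^{i-1}(n)$, then $g^T(n)\le L(k+3,2n)$. In particular,
$g(L(k,n))\le L(k+3,2n+2)$.
\end{lemma}

\begin{proof}
For $t\in\N$, define a sequence in $\N^3$ that starts with $(t,0,0)$. At
position $j$, the previous vector $(a,b,c)$ is followed by $(a,b,c-1)$ if $c>0$,
by $(a,b-1,j-b+1)$ if $c=0<b$, and by $(a-1,j,0)$ if $b=c=0<a$. The sequence
decreases lexicographically, and its $j$-th vector has sum at most $t+j$. While
$a$ is constant, the value given to $c$ at least doubles each time $b$
decreases. So each unit of $a$ exponentiates the position, and the length is at
least a tower of $t$ twos. For large $t$, it exceeds $2g(t)$.

Put $t_i=g^{i-1}(n)$. Replace $m_i$ by the block of monomials obtained by
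multiplying it with the vectors of the sequence for $t_i$, written with three
new sorts at one atom. The result is bad. The $j$-th element of block $i$ has
degree at most $2t_i+j$, and for $i\ge2$ its position is at least $2t_i+j$. So
the degree bound defining $L(k+3,2n)$ holds, and the last block alone has length
at least $g^T(n)$. The case $T=0$ is trivial. For the last claim, take a
sequence witnessing $T=L(k,n)$, replace $n$ by $n+1$, and use
$g^{T-1}(n+1)\ge T$.
\end{proof}

\section{Examples of Tree-like Actions}\label{sec:examples}

Let $V_T$ be the complete binary tree whose leaves have height $1$ and whose
root has height $T$. We call its elements \emph{nodes}. We write $h(v)$ for the
height of $v$, and $u\wedge v$ for the lowest common ancestor of $u$ and $v$.

\begin{definition}\label{def:treelike}
The structure $\A$ is \emph{tree-like} if its signature contains binary
relations $\lhd$, $\perp$ and a ternary relation $Y$ with the following
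properties. Call $\{x\mid x\lhd b\}$ the \emph{zone} of $b$.
\begin{enumerate}
\item If $b\perp b'$, then $b\ne b'$ and the zones of $b$ and $b'$ are disjoint.
\item For all finite substructures $C_1,\dots,C_T$ of $\A$, there are atoms
$(b_v)_{v\in V_T}$ such that $C_{h(v)}$ embeds in the zone of $b_v$, and
\begin{enumerate}
\item[(S1)] $b_u\perp b_v$ whenever $u\ne v$;
\item[(S2)] if $h(u)=h(v)$, then $Y(b_u,b_v,b_w)$ holds exactly when $u\ne v$
and $w=u\wedge v$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{example}[Dense trees]\label{ex:trees}
Fix $m\ge1$. Consider finite rooted trees in which children are ordered from
left to right and edges have labels in $\{1,\dots,m\}$. If $x$ is a proper
ancestor of $y$, let $\lambda(x,y)$ be the least label on the path from $x$ to
$y$. Embeddings are the injections that preserve meets, the depth-first order,
and $\lambda$. We let $\T_m$ be the Fraïssé limit of this class. Forgetting the
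depth-first order in $\T_1$ gives the \emph{dense meet-tree} $\T$ of
\cite{GL25}, the Fraïssé limit of unordered trees.
\end{example}

\begin{lemma}\label{lem:trees}
The structures $\T_m$ exist, and are well-behaved and tree-like. The structure
$\T$ is tree-like and has well-quasi-ordered monomials.
\end{lemma}

\begin{proof}
\emph{Existence.} An extension of a tree $A$ inserts vertices on the edges of
$A$ and on a new path leading to its root, and attaches new subtrees. Labelled
paths are the finite subsets of $\Q^m$, ordered lexicographically, where
$\lambda(x,y)$ is the first coordinate at which $x$ and $y$ differ. That
structure is homogeneous, and no point is algebraic over finitely many others.
So two subdivisions of an edge, or two paths leading to the root, have a common
refinement in which they share no inserted vertex. To amalgamate two extensions
of $A$, take these refinements, reattach the new subtrees on their original
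sides, and merge the orders of children at the vertices of $A$. Joint embedding
is obtained by adding a common root.

We use a relational signature of arity $4$. It consists of the depth-first order
and of relations that give the ancestor order and the value of $\lambda$ between
$x\wedge y$ and $z\wedge t$. An isomorphism of finite sets extends to their
closures under meets, so the limit is homogeneous in this signature. A structure
with $s$ elements embeds in it if and only if it embeds in a tree with at most
$2s$ vertices.

\emph{Well-quasi-order.} Closing the atoms of a monomial under meets gives a
tree with vertex labels in $\N^k$. We show by induction on $m$ that trees with
vertex labels in any well-quasi-order $Q$ are well-quasi-ordered. This is
essentially Friedman's gap theorem \cite{Sim85}. The case $m=1$ is Kruskal's
theorem \cite{Kru60}. For $m>1$, take a minimal bad sequence. In each of its
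trees, consider the subtrees attached by the first edge labelled $1$ on a path
from the root. By minimality, the set $S$ of all these subtrees is
well-quasi-ordered. Replace each of them by a leaf labelled with that element of
$S$, attached by an edge labelled $2$. We get trees with $m-1$ edge labels and
vertex labels in $Q\uplus S$, so one embeds in a later one. This embedding
extends to the original trees, because the image of an edge leading to a
replaced subtree contains an edge labelled $1$. This is a contradiction.

\emph{Tree-likeness.} Let $x\lhd b$ mean that $b$ is a proper ancestor of $x$,
and let $\perp$ be incomparability. Let $Y(x,y,z)$ mean that $x,y,z$ are
pairwise incomparable and $x\wedge y=y\wedge z=x\wedge z$. Give every node $v$
of $V_T$ one more child $b_v$, attach to $b_v$ a copy of the closure of
$C_{h(v)}$ under meets, and label the new edges arbitrarily. If $u\ne v$ have
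the same height, then $b_u$ and $b_v$ lie in two of the three subtrees at
$u\wedge v$, and the only $b_w$ in the third is $b_{u\wedge v}$. This gives
(S2). The arguments for $\T$ are the same.
\end{proof}

\begin{example}[Friedman's functions]\label{ex:friedman}
The number $\TREE(k)$ is the greatest length of a sequence of rooted trees with
$k$ vertex labels, in which the $i$-th has at most $i$ vertices and none embeds
in a later one by a map preserving meets and labels \cite{Fri06}. Such a tree is
a monomial with $k$ sorts. Hence $L_\T(k,0)\ge\TREE(k)$, and likewise for
$\T_1$.

A \emph{gap embedding} of trees with vertex labels in $\{1,\dots,m\}$ must in
addition map each edge to a path whose inner vertices have labels at least that
of its end farther from the root. Give each edge the label of that end, and use
vertex labels as sorts. Divisibility over $\T_m$ then implies the existence of a
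gap embedding.
\end{example}

\begin{example}[Products]\label{ex:product}
Let $\mathbb B$ be well-behaved. The lexicographic product
$\T_1\otimes\mathbb B$ of \cite{GL24,GL25} replaces every vertex of $\T_1$ by a
copy of $\mathbb B$. It is well-behaved, by Kruskal's theorem with monomials
over $\mathbb B$ as labels. It is tree-like for the relations $\lhd,\perp,Y$ of
the first coordinate, and $L_{\T_1\otimes\mathbb B}\ge L_{\mathbb B}$.
\end{example}

\section{The Upper Bound}\label{sec:upper}

We add degree control to the argument of \cite{GL25}, from which we take the
idea of marking the atoms to be eliminated. Let $(H,p)$ be an instance of size
$n$. Homogenise $H$ with a new plain indeterminate $z$, obtaining $H'$, and put
$I=\gen{H'}$. For a finite set $A$ of atoms, let $R_A$ be the ring of
polynomials whose atoms lie in $A$, and let $I[A]$ be the ideal of $R_A$
generated by $(\G\cdot H')\cap R_A$. Let $I_t$ be the set of homogeneous
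polynomials of degree at most $t$ that lie in $I[A]$ for some $A$ with
$|A|\le t$. This set is invariant under $\G$.

Put $g(t)=2^{t^3}$. Choose $t_0>n$, elementary in $n$, such that
$H'\subseteq I_{t_0}$ and $t_0$ exceeds the constants required below. Put
$t_{i+1}=g(t_i)$. For $t\ge t_0$, the number of monomials of degree at most $2t$
over a set of $2t$ atoms is at most $N_t=(2t^2+1)^{2t}$, and
$2t+tN_t\le g(t)$.

For a finite set $V$ of atoms, compare monomials first by degree, then by degree
in the indeterminates whose atom is outside $V$, and then lexicographically for
a fixed $\G$-invariant order on $\X$. Write $\lm_V(f)$ for the leading monomial.
With two new sorts $\s{in}$ and $\s{out}$, the \emph{signature} of $(f,V)$, for
$f\ne0$, is
\[
 \lm_V(f)\prod_{a\in\atoms(f)\cap V}\s{in}(a)
         \prod_{a\in\atoms(f)\setminus V}\s{out}(a).
\]
If the signature of $(f',V')$ is below that of $(f,V)$ for $\sqsubseteq$, then
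some translate $f''$ of $f'$ has $\atoms(f'')\subseteq\atoms(f)$, and
$\lm_V(f'')$ divides $\lm_V(f)$. Call $t$ \emph{stable} if every signature of an
element of $I_{g(t)}$ is above a signature of an element of $I_t$.

\begin{lemma}\label{lem:stable}
If $t\ge t_0$ is stable, then $I_t\cap R_V$ generates $I\cap R_V$ for every
finite $V$.
\end{lemma}

\begin{proof}
Let $A\supseteq V$ be finite. We first check Buchberger's criterion
\cite{CLO15} for $I_t\cap R_A$ and the order given by $V$. Take two elements of
this set, and let $S$ be the set of their atoms. Their $S$-polynomial lies in
$I_{2t}\cap R_S$. Reduce its leading term by elements of $I_t\cap R_S$ for as
long as possible. There are at most $N_t$ steps, and each adds at most $t$ atoms
to the set witnessing membership in $I$. So the remainder lies in $I_{g(t)}$. If
it were nonzero, stability would allow a further step. Thus $I_t\cap R_A$ is a
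Gröbner basis of an ideal of $R_A$ that contains $I[A]$.

A homogeneous $f\in I\cap R_V$ lies in $I[A]$ for some $A\supseteq V$, so it
reduces to zero. A homogeneous polynomial whose leading monomial is in $R_V$
lies entirely in $R_V$. Hence the reduction uses only elements of $I_t\cap R_V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $t_0,\dots,t_{T-1}$ are not stable. For $1\le i\le T$, choose a
signature from $I_{t_i}$ that is above no signature from $I_{t_{i-1}}$. These
form a bad sequence with at most $n+3$ sorts, once plain indeterminates are
turned into sorts. The $i$-th has degree at most $2t_i\le g^{i-1}(2t_1)$. By
Lemma~\ref{lem:slow}, there is therefore a stable $t=t_T$ with
$g(t)\le L(n+6,4t_1)$.

Let $V=\atoms(p)$. If $p\in\gen H$, then the homogenisation of $p$, multiplied
by a power of $z$, lies in $I\cap R_V$. By Lemma~\ref{lem:stable}, this ideal is
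generated by at most $N_t$ elements of $I_t$. They all lie in $I[A]$ for a
single $A\supseteq V$ with $|A|\le t+tN_t\le g(t)$. Setting $z=1$ gives one
implication, and the other is immediate.
\end{proof}

\section{Reversible Programs}\label{sec:programs}

We begin with an outline of the lower bound. A counter with values up to $B$ is
stored together with its complement, and is zero when the complement has $B$
tokens. A machine that can count to $B$ can therefore test larger counters on
behalf of a second machine, which can serve a third, and so on. The number of
levels will be enormous, so all levels must share the same sorts. A level must
then find the tokens of the next one among those of all higher levels.

For this, the tokens of level $\ell$ are stored next to a copy of the $\ell$-th
element of a bad sequence, their \emph{key}. A rule can only detect the presence
of tokens, but this suffices, since the key of level $\ell$ is not present in
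any higher key. Checking a key takes many steps, during which the checking level
must remember the place that it is inspecting. It does so by marking two places
of its own level whose meet is that place. The level below can in turn find
these two marks by their keys.

Fix a tree-like $\A$ with relations of arity at most $r\ge3$, and the data
$M,w,k,n$ of Theorem~\ref{thm:lower}. Put
\[
 \kappa=4^{r+1},\qquad \beta_\ell=\kappa^\ell\beta_0,\qquad B_\ell=2^{\beta_\ell}.
\]
The integer $\beta_0$ and the number $d$ of registers are chosen in
Section~\ref{sec:lower}.

\subsection{Scaffolds and machines}

\begin{definition}
Fix $k+1$ \emph{key sorts}. A \emph{scaffold} of height $T\ge1$ consists of
atoms $(b_v)_{v\in V_T}$ satisfying (S1) and (S2), called \emph{anchors}, and of
monomials $c_v$ over the key sorts, called \emph{keys}, such that:
\begin{enumerate}
\item[(S3)] the atoms of $c_v$ lie in the zone of $b_v$, and $\deg c_v=n+h(v)$;
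\item[(S4)] keys of equal height are in the same orbit, and
$c_u\not\sqsubseteq c_v$ whenever $h(u)<h(v)$.
\end{enumerate}
\end{definition}

Scaffolds exist for all $T\le L(k,n)$: take a bad sequence, pad it to the exact
degrees with the extra sort, and apply Definition~\ref{def:treelike}. The
\emph{table} of a key or of a scaffold lists its atoms, the relations between
them, the anchors if any, and the exponents of the keys.

\paragraph{Actions.}
Besides the key sorts, we use the \emph{anchor sorts}
\[
 \s{lock},\quad\s{home},\quad R_i,\overline R_i\ \ (0\le i\le d),\quad
 \s{nil}_j,\s{left}_j,\s{right}_j\ \ (1\le j\le6),
\]
and the \emph{scratch sorts}, namely the cursors $\s{cur}_1,\dots,\s{cur}_r$ and
the labels $\s{lab},\overline{\s{lab}}$. A \emph{local action} at an atom $b$ is
one of the following rules, where all atoms $x,x_i$ must lie in the zone of $b$.
\begin{enumerate}
\item[(A1)] Add a token of a given anchor sort at $b$.
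\item[(A2)] Add a given cursor at any $x$.
\item[(A3)] Add a token of a given key or label sort at an $x$ that carries a
given cursor.
\item[(A4)] Check that atoms $x_1,x_2,\dots$ carrying
$\s{cur}_1,\s{cur}_2,\dots$ satisfy, or do not satisfy, a given relation.
\end{enumerate}
There will also be further sorts and plain indeterminates, which form the
\emph{environment}. The \emph{global actions} are (A2)--(A4) without the
restriction to a zone, using a separate set of scratch sorts, and with the sorts
of the environment in place of key sorts. Adding a plain indeterminate of the
environment is also a global action. The tokens handled by global actions are
called \emph{global}.

\paragraph{Machines.}
Fix a scaffold of height $T$ and a \emph{level} $\ell$ with $0\le\ell\le T$. A
\emph{store} of level $\ell$ has three parts.
\begin{itemize}
\item There are $d$ \emph{registers}, with values in $\{0,\dots,B_\ell\}$.
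\item There are six \emph{pointers} $\pi_1,\dots,\pi_6$, which may be null. At
level $0$, a non-null value is a node, called its \emph{target}. At level
$\ell\ge1$, it is an ordered pair $(u,v)$ of distinct nodes of height $\ell$,
with target $u\wedge v$. In both cases, the possible targets are exactly the
nodes of height greater than $\ell$.
\item The \emph{memory} is a monomial. It consists of global tokens and, for
each node $v$ of height greater than $\ell$, of tokens of anchor sorts at $b_v$
and tokens of key and scratch sorts in the zone of $b_v$.
\end{itemize}
An \emph{instruction} is one of the following binary relations on stores.
\begin{center}
\begin{tabular}{ll}
\toprule
$\s{inc}(i)$ & add $1$ to register $i$, if it is below $B_\ell$\\
$\s{zero}(i)$ & check that register $i$ is $0$\\
$\s{aim}(j)$ & change $\pi_j$ from null to any value\\
$\s Y(j_1,j_2,j_3)$ & check $Y$ on the anchors of the targets of three
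different pointers\\
$\s{act}(\rho,j)$ & apply the local action $\rho$ at the anchor of the target of
$\pi_j$\\
$\s{act}(\rho)$ & apply the global action $\rho$\\
\bottomrule
\end{tabular}
\end{center}
A \emph{program} is a finite directed graph whose vertices are \emph{states} and
whose edges are labelled by instructions. A \emph{configuration} is a pair of a
state and a store. An edge $q\to q'$ labelled $R$ joins $(q,s)$ with $(q',s')$
whenever $s\,R\,s'$. The resulting \emph{configuration graph} is undirected. In
particular, by reversing an edge one can decrement a register, release a pointer
or remove a token.

\subsection{Building blocks}

A \emph{fragment} is a program with an entry state and an exit state. It
\emph{realises} a relation $R$ if it connects exactly the same entry and exit
configurations as a single edge labelled $R$ would. Replacing that edge by the
fragment then preserves connectivity between the configurations in the old
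states. Some fragments are correct only on stores that satisfy a condition, and
we use them only in components where it holds at their entries and exits. In
particular, auxiliary registers and pointers are always zero or null there.

A \emph{test} is a subset of the identity relation, and hence a partial
injection. One register always holds $\beta=\beta_\ell$. A \emph{variable} is a
fixed group of registers, so it holds $O(\beta)$ bits.

\begin{lemma}\label{lem:blocks}
The following relations can be realised.
\begin{enumerate}
\item Every test on variables that is decidable in space $O(\beta)$.
\item The union $\bigcup_gR_g$, where $g$ ranges over the values of a variable
or of a pointer, or over the positions of a cursor that is initially absent from
the zone concerned. Here $R_g$ is realised by a fixed fragment that leaves $g$
unchanged. We write this $\with{g}R_g$. Finite unions can also be realised.
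\item Every partial injection on variables whose graph is decidable in space
$O(\beta)$.
\item The composite of realisable partial injections, given as a finite sequence
or as a loop over $i<N$, where $N$ is held in a variable that the body does not
change.
\item The composite $f;R;f'$, where all three are realisable, $f$ and $f'$ are
partial injections, and $s\,R\,s'$ implies that $s$ is in the range of $f$ if
and only if $s'$ is in the domain of $f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A deterministic Turing machine with space $O(\beta)$ is simulated by a
deterministic counter machine with a fixed number of counters bounded by
$2^\beta$ \cite{FMR68}. We let it read an input register $x$ only by
transferring units between $x$ and a private register $x'$. Then $x+x'$ is
preserved in both directions, up to an offset determined by the state. The
machine clears its auxiliary registers before accepting, and the entry and exit
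edges check that they are zero. So an entry configuration can be connected to no
other entry configuration, and only to the exit configuration with the same
store. In the undirected graph of a partial function, a vertex is connected to a
terminal vertex if and only if its forward orbit reaches it. Hence this
connection exists exactly when the machine accepts.

(2) A variable is \emph{guessed} by checking that its registers are zero and
then looping on their increments. A pointer is guessed by $\s{aim}$, and a
cursor by (A2). The reverse of a guess is a \emph{release}. Guess $g$, apply
$R_g$, and release $g$. Each store at either end of $R_g$ is attached to exactly
one entry or exit store, the one obtained by forgetting $g$, and all values of
$g$ are available. Finite unions are parallel edges.

(3) To replace $x$ by $f(x)$, guess $y$, test $y=f(x)$, and release $x$. Then
guess $x$, test $x=y$, and release $y$. In either direction, at most one value
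of each guess passes the next test.

(4) The graph on the intermediate configurations is a disjoint union of paths.
The loop index is incremented, and finally reset from $N$ to $0$, by (3).

(5) By hypothesis, every edge of $R$ that can be reached from an entry or an
exit extends uniquely to both an entry and an exit.
\end{proof}

By (4), we can add or remove a computed number $N$ of tokens at an anchor or at
a cursor. Removing $N$ tokens and adding them back tests that at least $N$ are
present. We next show how to hold unboundedly many atoms at once.

\begin{lemma}\label{lem:tuples}
Suppose that the zone of the target of $\pi_j$ contains no scratch token, and
let $s\ge1$ be held in a variable. One can realise $\with{\bar a}R_{\bar a}$,
where $\bar a$ ranges over the $s$-tuples of distinct atoms of that zone. Inside
$R_{\bar a}$, one can test that $\bar a$ satisfies the relations of a table held
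in a variable, and add or remove a computed number of key tokens at any $a_i$.
The same holds globally, for tuples of arbitrary distinct atoms and tokens of
the environment.
\end{lemma}

\begin{proof}
We record $a_i$ by placing $\s{lab}^i\,\overline{\s{lab}}^{\,s-i}$ on it.
Suppose that distinct atoms $a_1,\dots,a_t$ are recorded. For $1\le i\le t$, the
only atom that carries at least these tokens is $a_i$. To operate on $a_i$, we
guess a cursor, test for these tokens, and operate at the cursor. Exactly one
position passes the test, so this gives a partial injection. With $r$ cursors we
can check a relation on given indices, and with loops we can check a whole
table.

To go from $t$ to $t+1$, guess a cursor position $x$. Test that $t<s$ and that
$x\ne a_i$ for all $i\le t$, add the label of index $t+1$ at $x$, increment $t$,
and release the cursor. By Lemma~\ref{lem:blocks}(2), this connects
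$(a_1,\dots,a_t)$ with all its extensions by a new atom. Backwards, the label
can be removed only at $a_{t+1}$, so each tuple has a unique predecessor.
Repeating the step therefore gives a tree whose root is the empty tuple and
whose vertices at depth $s$ are all the $s$-tuples of distinct atoms. This is a
guess, and we conclude as in Lemma~\ref{lem:blocks}(2).
\end{proof}

Several levels might want to inspect the same zone, and locks keep their scratch
tokens apart. A memory is \emph{admissible} if every node $v$ present in it has
at most one $\s{lock}$ token and, when it has one, the zone of $b_v$ contains no
scratch token and its key tokens form exactly $c_v$.

\begin{lemma}\label{lem:key}
Consider admissible stores of level $\ell<T$ in which all nodes of height
$\ell+1$ have their $\s{lock}$ token, and a variable holds the table of their
key. On these, one can realise the test $\s{key}(\pi_j)$, which says that the
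target of $\pi_j$ has height $\ell+1$. All memories reached inside the fragment
are admissible.
\end{lemma}

\begin{proof}
Remove the $\s{lock}$ token of the target $v$. With a tuple $\bar a$ of its
zone, test that $\bar a$ satisfies the relations of the table and carries at
least the key tokens that the table lists. Put the $\s{lock}$ token back. If $v$
has no such token, the fragment is blocked at both ends, and $h(v)>\ell+1$.
Otherwise Lemma~\ref{lem:tuples} applies. By homogeneity, the test succeeds
exactly when the key of height $\ell+1$ is below $c_v$ for $\sqsubseteq$. Since
$h(v)>\ell$, by (S4) this means $h(v)=\ell+1$. The zone is modified only while
the token is absent, and it is restored whenever the token can be put back.
\end{proof}

\section{The Interpreter}\label{sec:interpreter}

We construct a single program $U$ that, run at level $\ell<T$, simulates any
program $\Pi$ run at level $\ell+1$. We assume that the code of $\Pi$ and the
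table of a key of height $\ell+1$ each fit in a register of level $\ell$. The
states of every program are numbered, and state $0$ is called $\s{sleep}$. It is
convenient to regard the state as the value of a register number $0$. Put
$B'=B_{\ell+1}$, which has $O(\beta_\ell)$ bits.

\paragraph{Encoding.}
The \emph{home} is the anchor of the leftmost node of height $\ell+1$. Let $C$
be a configuration of $\Pi$ with register values $x_0,\dots,x_d$. Its
\emph{encoding} $\enc C$ is the following configuration of level $\ell$. The
state is a distinguished state $\circ$ of $U$, and all pointers are null. Three
registers hold $\beta_\ell$, the code of $\Pi$, and the table of the key of the
home; the others are zero. The memory is that of $C$, together with:
\begin{itemize}
\item $\s{lock}(b_v)\,c_v$ for each node $v$ of height $\ell+1$;
\item at the home, the tokens $\s{home}$, $R_i^{x_i}\overline R_i^{\,B'-x_i}$
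for $0\le i\le d$, and $\s{nil}_j$ for each null pointer $\pi_j$ of $C$;
\item $\s{left}_j(b_u)\,\s{right}_j(b_v)$ for each pointer $\pi_j$ of $C$ with
value $(u,v)$.
\end{itemize}

\paragraph{The program.}
For an anchor sort $\gamma$, let $\s{at}(\pi,\gamma)$ be the test
$\s{key}(\pi)$ followed by the test that the target of $\pi$ carries a token
$\gamma$. Higher levels use the same sorts, but this test sees only the tokens
of height $\ell+1$. For $i\in\{2,3,4\}$, define the test
\[
 \s{deref}(j,\pi_i)\ =\ \with{\pi_5,\pi_6}
 \bigl(\s{at}(\pi_5,\s{left}_j);\ \s{at}(\pi_6,\s{right}_j);\ \s Y(5,6,i)\bigr).
\]
By (S2), it holds exactly when pointer $j$ of the simulated configuration is not
null and has the same target as $\pi_i$.

For each instruction $\iota$, we define a fragment $E_\iota$, to be run while
$\pi_1$ targets the home.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lp{0.72\textwidth}}
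\toprule
$\iota$ & $E_\iota$\\
\midrule
$\s{inc}(i)$ & Remove one $\overline R_i$ and add one $R_i$ at $\pi_1$.\\
$\s{zero}(i)$ & Test that there are at least $B'$ tokens $\overline R_i$ at
$\pi_1$.\\
$\s{aim}(j)$ & $\with{\pi_2,\pi_5,\pi_6}$\,$\s{key}(\pi_5)$; $\s{key}(\pi_6)$;
$\s Y(5,6,2)$; remove $\s{nil}_j$ at $\pi_1$; add $\s{left}_j$ at $\pi_5$; add
$\s{right}_j$ at $\pi_6$.\\
$\s Y(j_1,j_2,j_3)$ & $\with{\pi_2,\pi_3,\pi_4}$\,$\s{deref}(j_1,\pi_2)$;
$\s{deref}(j_2,\pi_3)$; $\s{deref}(j_3,\pi_4)$; $\s Y(2,3,4)$.\\
$\s{act}(\rho,j)$ & $\with{\pi_2}$\,$\s{deref}(j,\pi_2)$; $\s{act}(\rho,2)$;
$\s{deref}(j,\pi_2)$.\\
$\s{act}(\rho)$ & $\s{act}(\rho)$.\\
\bottomrule
\end{tabular}
\end{center}
Note that six pointers suffice to simulate six pointers, because an instruction
involves at most three of them.

The program $U$ has a loop at $\circ$. It guesses $\pi_1$ and a variable $e$,
takes one of the branches $f_\iota;E_\iota;f'_\iota$, and releases $e$ and
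$\pi_1$. Here:
\begin{itemize}
\item $f_\iota$ tests that $e$ is the number of an edge $q\to q'$ of $\Pi$
labelled $\iota$, tests $\s{at}(\pi_1,\s{home})$, and removes
$R_0^q\overline R_0^{\,B'-q}$ at $\pi_1$;
\item $f'_\iota$ adds $R_0^{q'}\overline R_0^{\,B'-q'}$ at $\pi_1$, and then
repeats the two tests in the opposite order.
\end{itemize}
Finally, $U$ has a fragment from $\circ$ to its own state $\s{sleep}$. With
$\pi_1$, it tests $\s{at}(\pi_1,\s{home})$ and that there are at least $B'$
tokens $\overline R_0$ at $\pi_1$. That is, it tests that the simulated state is
$\s{sleep}$.

\begin{lemma}\label{lem:simulation}
Let $\Omega$ be a connected component of the configuration graph of $\Pi$ at
level $\ell+1$, all of whose memories are admissible. The configurations
$\enc C$, for $C\in\Omega$, lie in one component $\Omega'$ of the configuration
graph of $U$ at level $\ell$. Moreover:
\begin{enumerate}
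\item they are the only configurations of $\Omega'$ in state $\circ$;
\item the configurations of $\Omega'$ in state $\s{sleep}$ are obtained by
changing the state of $\enc C$ to $\s{sleep}$, for the $C\in\Omega$ in state
$\s{sleep}$;
\item every memory of $\Omega'$ is admissible, and has the same global tokens as
some memory of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $\enc C$ with $C\in\Omega$, and enter the loop from either end.
Lemma~\ref{lem:key} applies, since the memory is admissible and the nodes of
height $\ell+1$ have their locks. The fragment $E_\iota$ can be reached only if
$\pi_1$ targets the home and $e$ is an edge $q\to q'$ labelled $\iota$. The
state of $C$ must moreover be $q$ if we come through $f_\iota$, and $q'$ if we
come through $f'_\iota$, because the home has exactly $B'$ tokens of sorts
$R_0,\overline R_0$. We arrive at the encoding of the store of $C$, without its
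state tokens.

On such stores, $E_\iota$ realises $\iota$. For $\s{inc}$, $\s{zero}$ and global
actions, this is immediate. For $\s Y$, it follows from the meaning of
$\s{deref}$. For $\s{aim}$, the body is a partial injection for each value of
the pointers. By (S2), its tests can be passed exactly when $\pi_5$ and $\pi_6$
target distinct nodes of height $\ell+1$. For $\s{act}(\rho,j)$, the action is
reached only at the target of the simulated pointer, which has height at least
$\ell+2$. By (S1), it does not touch the nodes of height $\ell+1$. In either
direction, it yields the memory of a configuration of $\Omega$, which is
admissible. So $\s{deref}(j,\pi_2)$ remains true, and
Lemma~\ref{lem:blocks}(5) applies.

No $E_\iota$ changes the outcome of the tests in $f_\iota$ and $f'_\iota$, and
adding tokens is always possible. By Lemma~\ref{lem:blocks}(5) and (2), the loop
therefore realises, on encodings of elements of $\Omega$, the union of the edges
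of $\Pi$. This proves the first claim and (1). The fragment leading to
$\s{sleep}$ is a test, which gives (2).

For (3), tokens of lock, key and local scratch sorts change in only two ways.
One is inside $\s{key}$, which preserves admissibility by Lemma~\ref{lem:key}.
The other is through the action of an $E_\iota$, which passes between memories
of $\Omega$, as we have seen. Global tokens change only in the second way.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We now run $U$ at levels $0,\dots,T-1$, and a program called the
\emph{controller} at level $T$. The controller will use its large registers to
build a taller system of the same kind, and then hand control over to it.

\paragraph{Rules.}
Level $0$ is implemented directly by rules. We use plain indeterminates for the
states of $U$, for the registers and their complements $x_i,\overline x_i$, and
for null pointers $\s{null}_j$. A sort $\s{ptr}_j$ marks the anchor targeted by
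$\pi_j$, and every anchor carries one token of a sort $\s{node}$. An edge
$q\to q'$ of $U$ becomes a rule $q\,m\leftrightarrow q'\,m'$, as follows.
\begin{itemize}
\item For $\s{inc}(i)$, take $m=\overline x_i$ and $m'=x_i$. For $\s{zero}(i)$,
take $m=m'=\overline x_i^{\,B_0}$.
\item For $\s{aim}(j)$, take $m=\s{null}_j\,\s{node}(b)$ and
$m'=\s{ptr}_j(b)\,\s{node}(b)$.
\item For $\s Y$, both $m$ and $m'$ consist of the three pointer tokens, at
atoms that satisfy $Y$.
\item For an action, $m\leftrightarrow m'$ is its rule, with $\s{ptr}_j(b)$
added on both sides if it is local.
\end{itemize}
On the monomials that represent configurations of level $0$ over a fixed
scaffold, these rules give exactly the configuration graph of $U$.

We add a plain indeterminate $\s{dorm}$, and take three copies of all sorts,
plain indeterminates and rules, indexed by $\epsilon\in\mathbb Z/3$. Scaffolds
of height $T$ use copy $T\bmod3$. The environment of a copy consists of the
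sorts and plain indeterminates of the other two, except their states, and of one
more plain indeterminate $\s{ok}$. Programs refer to the other copies as
``next'' and ``previous'', so their codes do not depend on $\epsilon$. The only
further rules are the \emph{handovers}
\[
 \s{sleep}_\epsilon\,\s{dorm}_{\epsilon'}\ \leftrightarrow\
 \s{dorm}_\epsilon\,\s{sleep}_{\epsilon'}\qquad(\epsilon\ne\epsilon').
\]

\paragraph{Towers.}
Let $S$ be a scaffold of height $T$. The registers of the controller hold
$\beta_T$, $T$, the data $M,w,k,n$, and the codes of $U$ and of the controller
itself; the others are zero. Take the configuration of the controller with these
registers, state $\s{sleep}$, null pointers and empty memory. Encode it $T$
times, changing the state to $\s{sleep}$ after each encoding. Write the result
as a monomial, and replace its state by $\s{dorm}$. This is the \emph{dormant
tower} $\tow(S)$.

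Two properties of $\tow(S)$ matter. Its degree depends only on $T$, by (S3) and
because registers come with their complements. Also, each of its exponents can
be computed from the table of $S$, the data, $\beta_0$ and the two codes.

\paragraph{The controller.}
Apart from the states of its fragments, the controller has two states,
$\s{alone}$ and $\s{sleep}$. For each $T'\in\{T-1,T+1\}$ with $T'\ge1$, there is
a fragment from $\s{alone}$ to $\s{sleep}$:
\begin{quote}
$\with{\tau}$ test that $\tau$ is a table satisfying (S1)--(S4) for height $T'$;
then, $\with{\bar a}$ test that $\bar a$ satisfies the relations of $\tau$, and
add the tokens of the dormant tower that $\tau$ describes on $\bar a$; then
repeat the test on $\tau$.
\end{quote}
Here $\bar a$ is a global tuple, as in Lemma~\ref{lem:tuples}. By
Lemma~\ref{lem:blocks}, this realises the relation that multiplies the memory by
$\tow(S')$, for any scaffold $S'$ of height $T'$. There is also a loop at
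$\s{alone}$. It tests that $M$ accepts $w$ within $T$ work cells, adds one token
$\s{ok}$, and repeats the test.

\paragraph{Parameters.}
A scaffold of height $T+1$ has at most $2^{T+1}(n+T+2)\le(2n+4)4^T$ atoms and
key tokens. Its table therefore has at most $\alpha(2n+4)^{r+1}\kappa^T$ bits,
where $\alpha$ is polynomial in $k$ and in the size of the signature. We choose
$\beta_0$ larger than $\alpha(2n+4)^{r+1}$, than the size of the data, and than
the codes of the two programs. Then the tables and codes used at level $\ell$
fit in a register. Conditions (S1)--(S4) are checked by exhaustive search in
space $O(\beta_T)$. The exponents of a tower of height $T+1$ are at most
$B_{T+1}$, and are computed one at a time in the same space. The test on $M$
also needs space $O(\beta_T)$.

These choices are not circular. Every test and partial injection on variables
above is computed by one of finitely many algorithms, possibly after the name of
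a sort, relation or instruction has been loaded into a variable. Fragments are
nested to bounded depth. So the number $d$ of registers depends only on $r$. It
determines, with $k$ and the signature, the sorts and the two programs, whose
sizes are polynomial in $k$. Only then do we choose $\beta_0$, which is
polynomial in the size of the input.

\begin{lemma}\label{lem:controller}
Let $\Omega_S$ be the component of the controller over $S$ that contains the
configuration with state $\s{alone}$ and empty memory. Up to factors $\s{ok}$,
this is its only configuration in state $\s{alone}$, and its configurations in
state $\s{sleep}$ are exactly those with memory $\tow(S')$, where $S'$ is a
scaffold of height $T\pm1$. If $M$ does not accept $w$, then no memory of
$\Omega_S$ contains $\s{ok}$.
\end{lemma}

\begin{proof}
Going from $\s{alone}$ to $\s{sleep}$ adds an arbitrary dormant tower of height
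$T\pm1$. Going back removes a dormant tower that divides the one present. Towers
of heights $T-1$ and $T+1$ use different copies, so the two have the same
height. They then have the same degree, and nothing is left behind. The only
instruction that involves $\s{ok}$ is guarded on both sides by the test on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H$ be the set of binomials of all the rules. For a scaffold $S$ of height
$T$, let $u_S$ be the monomial obtained by encoding $T$ times the configuration
with state $\s{alone}$ and empty memory. Fix a scaffold $S_1$ of height $1$
whose key has a single atom, and put
\[
 p=u_{S_1}-\s{ok}\cdot u_{S_1}.
\]
Each rule involves at most $r+1$ atoms, and the orbits of such tuples are fixed
with $\A$. All exponents have $O(\beta_0)$ bits. So $H$ and $p$ are computable
in polynomial time, and the indeterminates depend only on $\A$ and $k$.

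Let $W_S$ be the set of monomials connected to $u_S$ by the rules of its own
copy. The memories of $\Omega_S$ contain only global tokens, so they are
admissible. We can thus apply Lemma~\ref{lem:simulation} successively at levels
$T-1,\dots,0$. Together with Lemma~\ref{lem:controller}, it shows that the
monomials of $W_S$ containing the state $\s{sleep}$ are, up to factors $\s{ok}$,
exactly the products
\[
 \tow(S)\,\tow(S'),\qquad S'\text{ of height }T\pm1,
\]
with the token $\s{dorm}$ of $S$ replaced by $\s{sleep}$. It also shows that no
monomial of $W_S$ contains $\s{ok}$ if $M$ does not accept $w$.

Suppose that $M$ does not accept $w$. The rules of the other two copies do not
apply to a monomial of $W_S$, since it contains none of their states. A handover
applies only to one of the products above. It gives the same product with the
token $\s{dorm}$ of $S'$ replaced instead, and this monomial belongs to
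$W_{S'}$. Hence $\bigcup_SW_S$ is closed under all the rules. It contains
$u_{S_1}$ but not $\s{ok}\cdot u_{S_1}$, so $p\notin\gen H$.

Suppose now that $M$ accepts $w$ within $T=L(k,n)$ work cells. There are
scaffolds $S_2,\dots,S_T$ of heights $2,\dots,T$. Handovers connect $W_{S_i}$
with $W_{S_{i+1}}$, so $u_{S_1}$ is connected to $u_{S_T}$. At height $T$ the
loop of the controller is enabled, so $u_{S_T}$ is connected to
$\s{ok}\cdot u_{S_T}$. Following the first path backwards, multiplied by
$\s{ok}$, we reach $\s{ok}\cdot u_{S_1}$. Thus $p\in\gen H$.
\end{proof}

\section{Applications}\label{sec:applications}

\paragraph{Completeness.}
We first match the two bounds.

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Hardness follows from Theorem~\ref{thm:lower}. For the upper bound, compute the
number $N=L(n+6,e(n))$ of Theorem~\ref{thm:upper} by exploring the finite tree
of bad sequences up to $\G$. Enumerate the substructures of $\A$ of size at most
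$N$ that extend the atoms of $p$, and solve an ordinary membership problem for
each, in elementary time \cite{MM82,May89}. The total time is elementary in $N$,
and Lemma~\ref{lem:slow} absorbs this elementary function into $L$.
\end{proof}

\paragraph{Hard instances.}
Theorem~\ref{thm:lower} produces hard inputs for any given algorithm and all
values of the parameters.

\begin{lemma}\label{lem:diagonal}
Let $\A$ be as in Theorem~\ref{thm:lower}, and let $\mathcal A$ decide
equivariant ideal membership over $\A$. For all $k,n$, there is an instance of
size $(k+n+1)^{O(1)}$ on which $\mathcal A$ uses at least
$L(k,n)-(k+n+1)^{O(1)}$ cells.
\end{lemma}

\begin{proof}
By the recursion theorem, there is a machine $M$ that behaves as follows on
input $w=(k,n)$. It computes the instance of Theorem~\ref{thm:lower} for
$M,w,k,n$, runs $\mathcal A$ on it, and accepts exactly when the answer is
negative. A positive answer would contradict item (1) of the theorem. So the
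answer is negative and $M$ accepts. By item (2), it uses more than $L(k,n)$
cells.
\end{proof}

We use the following results of Friedman, proved in \cite{Sim85}. Let $F(c)$ be
the greatest length of a sequence of finite rooted trees in which the $i$-th has
at most $ci$ vertices and none embeds in a later one by a map preserving meets.
Let $F(m,c)$ be the analogous length for trees with $m$ labels and gap
embeddings. The totality of these functions implies the $1$-consistency of
$\ATR$ and of $\PCA$, respectively. In particular, $F(c)$ is not bounded by any
provably total computable function of $\ATR$, and $F(m,c)$ is not bounded by any
of $\PCA$.

\begin{proof}[Proof of Corollary~\ref{cor:concrete}]
The algorithm of Corollary~\ref{cor:complete} works uniformly for the structures
$\T_m$. It also handles $\T$: replace each generator by its finitely many
ordered versions, and work over $\T_1$.

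For (1), Lemma~\ref{lem:slow} and Example~\ref{ex:friedman} give
$L_\T(k+3,2k+2)\ge2^{\max(k,\TREE(k))}$ for large $k$. Apply
Lemma~\ref{lem:diagonal}.

For (2), Lemma~\ref{lem:slow} with $g(t)=2t$ gives $F(c)\le L_\T(4,2c)$ for
large $c$. The instances for $k=4$ use a fixed set of indeterminates. If an
algorithm were provably total in $\ATR$, so would be its maximal space usage as
a function of the input size. By Lemma~\ref{lem:diagonal}, a provably total
function would then bound $F$.

For (3), we have similarly $F(m,c)\le L_{\T_m}(m+3,2c)$ for large $c$. The
reduction of Theorem~\ref{thm:lower} is uniform in $m$, since $r=4$ and the
orbits of $5$-tuples of $\T_m$ can be listed in time polynomial in $m$. So
Lemma~\ref{lem:diagonal} holds with $m$ as a further parameter, and we conclude
as for (2).
\end{proof}

\paragraph{Gröbner bases and reversible Petri nets.}
An equivariant Gröbner basis in the sense of \cite{GL25} answers membership
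queries by reduction, without introducing new atoms. Hence no algorithm that
computes such bases over $\T_1$ is provably total in $\ATR$, and none that works
for all $\T_m$ is provably total in $\PCA$. Moreover, a finite set of rules is
the same thing as a reversible Petri net with data in $\A$. Since our instances
are binomial, Corollaries~\ref{cor:complete} and~\ref{cor:concrete} hold for
reachability in these nets.

\section{Concluding Remarks}

For well-behaved tree-like actions, the length of bad sequences of monomials is
the true complexity of equivariant ideal membership. We end with the limits of
this result.

\paragraph{Actions without trees.}
The relation $Y$ is essential to our proof, as it lets two marks designate a
third place exactly. Equality atoms and the dense linear order have no such
relation, and Theorem~\ref{thm:lower} says nothing about them. We do not know
which structures make the bound of Theorem~\ref{thm:upper} tight.

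\paragraph{The number of sorts.}
Our instances use several copies of the atoms, although a fixed number suffices
to exceed $\ATR$. We have not treated the ring $\K[\T]$ with a single sort and
no plain indeterminates.

\paragraph{A ceiling.}
For hereditary classes of graphs, labelled well-quasi-ordering is now known to
be governed by gap embeddings \cite{DL26,DMT26}. It is natural to ask whether
every well-behaved structure $\A$ satisfies
$\mathbf L(\A)\subseteq\mathbf L(\T_m)$ for some $m$. If so, the structures
$\T_m$ would exhaust the complexity of equivariant ideal membership over
well-behaved atoms.

\begin{thebibliography}{99}\small
\bibitem{AH07} M.~Aschenbrenner and C.~J. Hillar. Finite generation of symmetric
ideals. \emph{Trans. Amer. Math. Soc.} 359, 2007.
\bibitem{Coh67} D.~E. Cohen. On the laws of a metabelian variety.
\emph{J. Algebra} 5, 1967.
\bibitem{CLO15} D.~Cox, J.~Little, and D.~O'Shea. \emph{Ideals, Varieties, and
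Algorithms}. Springer, 4th edition, 2015.
\bibitem{CO21} W.~Czerwiński and Ł.~Orlikowski. Reachability in vector addition
systems is Ackermann-complete. \emph{FOCS}, 2021.
\bibitem{DL26} M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded
clique-width. \emph{LICS}, 2026. arXiv:2601.18571.
\bibitem{DRS12} B.~Durand, A.~Romashchenko, and A.~Shen. Fixed-point tile sets
and their applications. \emph{J. Comput. Syst. Sci.} 78, 2012.
\bibitem{DMT26} J.~Duron, N.~Mählmann, and S.~Toruńczyk. Hereditary 2-WQO graph
classes have bounded clique-width. arXiv:2607.10939, 2026.
\bibitem{FFSS11} D.~Figueira, S.~Figueira, S.~Schmitz,and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's
lemma. \emph{LICS}, 2011.
\bibitem{FMR68} P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg. Counter
machines and counter languages. \emph{Math. Systems Theory} 2, 1968.
\bibitem{Fri06} H.~Friedman. Sigma01/optimal/size. Numbered posting 273 to the
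FOM mailing list, 2006.
\bibitem{Gac86} P.~Gács. Reliable computation with cellular automata.
\emph{J. Comput. Syst. Sci.} 32, 1986.
\bibitem{GL24} A.~Ghosh and S.~Lasota. Equivariant ideals of polynomials.
\emph{LICS}, 2024. arXiv:2402.17604.
\bibitem{GL25} A.~Ghosh and A.~Lopez. Computability of equivariant Gröbner
bases. arXiv preprint, July 2025.
\bibitem{HSS14} C.~Haase, S.~Schmitz, and Ph.~Schnoebelen. The power of priority
channel systems. \emph{Log. Methods Comput. Sci.} 10(4), 2014.
\bibitem{HSS12} S.~Haddad, S.~Schmitz, and Ph.~Schnoebelen. The
ordinal-recursive complexity of timed-arc Petri nets, data nets, and other
enriched nets. \emph{LICS}, 2012.
\bibitem{HS12} C.~J. Hillar and S.~Sullivant. Finite Gröbner bases in infinite
dimensional polynomial rings and applications. \emph{Adv. Math.} 229, 2012.
\bibitem{Kru60} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and
Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.} 95, 1960.
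\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not
primitive recursive. \emph{FOCS}, 2021.
\bibitem{LP82} H.~R. Lewis and C.~H. Papadimitriou. Symmetric space-bounded
computation. \emph{Theoret. Comput. Sci.} 19, 1982.
\bibitem{Lip76} R.~J. Lipton. The reachability problem requires exponential
space. Technical report, Yale University, 1976.
\bibitem{May89} E.~W. Mayr. Membership in polynomial ideals over $\Q$ is
exponential space complete. \emph{STACS}, 1989.
\bibitem{MM82} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems
for commutative semigroups and polynomial ideals. \emph{Adv. Math.} 46, 1982.
\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary.
\emph{ACM Trans. Comput. Theory} 8(1), 2016.
\bibitem{Sim85} S.~G. Simpson. Nonprovability of certain combinatorial
properties of finite trees. In \emph{Harvey Friedman's Research on the
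Foundations of Mathematics}. North-Holland, 1985.
\end{thebibliography}

\end{document}
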